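\documentclass[a4paper,10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage{thmtools,thm-restate}
\usepackage{hyperref}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\fix}{\operatorname{fix}}
\newcommand{\cod}{\operatorname{cod}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\harm}{\mathcal{C}}
\newcommand{\bz}{\mathbf{z}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\title{Families of Normal Reflection Subgroups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Arreche and Williams proved that the joint generating function for the fixed-space dimensions of a complex reflection group on $V$ and on $V/N$ is a product of linear factors when $N$ is a normal reflection subgroup. We show that the joint generating function for any number of normal reflection subgroups splits if and only if all of their intersections are reflection groups, and we compute the factors, including Galois twists. We also prove a converse to their theorem: every factorizing representation of an irreducible reflection group comes from a normal reflection subgroup, apart from two explicit families of linear characters in rank two.
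\end{abstract}

\maketitle

\section{Introduction}

The exponents $e_i$ of a Weyl group arose in topology: the cohomology of the associated compact Lie group is generated in degrees $2e_i+1$. They can also be found by counting. Let $G\subset\GL(V)$ be a finite complex reflection group, let $r=\dim V$, and let $d_i=e_i+1$ be the degrees of $G$. For a $G$-module $M$, put $\fix_M g=\dim\ker(1-g|_M)$ and $\cod_M g=\dim M-\fix_M g$. Shephard and Todd~\cite{ST} discovered the identity
\begin{equation}\label{eq:ST}
\sum_{g\in G}q^{\fix_V g}=\prod_{i=1}^r(q+e_i).
\end{equation}
Solomon~\cite{Sol} explained it using invariant differential forms, and Orlik and Solomon~\cite{OS} extended it to the Galois twists $V^\sigma$ of $V$.

We use the following notation for such twists. Call a $G$-module $M$ \emph{dominated} if $\dim M=r$ and $\fix_M g\geq\fix_V g$ for all $g\in G$. Writing $\det'$ for the product of the nonzero eigenvalues, set
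\[
\omega_M(g)=\begin{cases}\det'(1-g|_M)/\det'(1-g|_V)&\text{if }\fix_M g=\fix_V g,\\ 0&\text{otherwise.}\end{cases}
\]
Every $V^\sigma$ is dominated, $\omega_{V^\sigma}$ is the weight of Orlik and Solomon, and $\omega_V=1$. For a reflection subgroup $N$ with space of harmonic polynomials $\harm_N\subset S(V^*)$, the \emph{$M$-exponents} $e_i^N(M)$ are the degrees of a homogeneous basis of $(\harm_N\otimes M^*)^N$.

If the reflection subgroup $N$ is normal, then $V/N$ is a vector space on which $G$ acts linearly. Generalizing case-by-case identities of Williams~\cite{Wil}, Arreche and Williams proved the following.

\begin{theorem}[{\cite[Theorem 1.5]{AW1} for $\sigma=1$; \cite[Theorems 1.3 and 1.4]{AW2}}]\label{thm:AW}
For a normal reflection subgroup $N$ of $G$ and a suitable indexing of exponents,
\[
\sum_{g\in G}\omega_{V^\sigma}(g)\,q^{\fix_V g}\,t^{\fix_{V/N}g}=\prod_{i=1}^r\Bigl(qt+e_i^N(V^\sigma)\,t+e_i^G(V^\sigma)-e_i^N(V^\sigma)\Bigr).
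\]
\end{theorem}

A reflection group has a whole lattice of normal reflection subgroups (see~\cite{AW2,Wal}). Our main result decides which of them can be followed simultaneously. Given $N_1,\dots,N_k$ and $J\subseteq[k]=\{1,\dots,k\}$, put $N_J=\bigcap_{j\in J}N_j$, with $N_\emptyset=G$.

\begin{restatable}{theorem}{mainthm}\label{thm:main}
Let $N_1,\dots,N_k$ be normal reflection subgroups of a complex reflection group $G$. The following are equivalent.
\begin{enumerate}[\upshape(a)]
\item Every $N_J$ is generated by reflections.
\item The sum $\sum_{g\in G}q^{\fix_V g}\prod_jt_j^{\fix_{V/N_j}g}$ is a product of $r$ complex polynomials of degree one in $q$.
\end{enumerate}
Suppose that they hold, and let $M$ be dominated. Then the $M$-exponents of each of the subgroups $N_J$ can be indexed so that
\[
\sum_{g\in G}\omega_M(g)\,q^{\fix_V g}\prod_{j=1}^kt_j^{\fix_{V/N_j}g}
=\prod_{i=1}^r\Bigl(q\,t_1\cdots t_k+\sum_{J\subseteq[k]}e_i^{N_J}(M)\prod_{j\in J}(t_j-1)\Bigr).
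\]
\end{restatable}

Theorem~\ref{thm:AW} is the case $k=1$, $M=V^\sigma$. Condition (a) holds for every chain $N_1\subseteq\dots\subseteq N_k$. In that case, with $N_{k+1}=G$, the $i$th factor is
\[
\bigl(q+e_i^{N_1}(M)\bigr)t_1\cdots t_k+\sum_{j=1}^k\bigl(e_i^{N_{j+1}}(M)-e_i^{N_j}(M)\bigr)t_{j+1}\cdots t_k.
\]

\begin{example}
Write $\mu_d$ for the group of $d$th roots of unity. The diagonal subgroups $N_1=\mu_2^r$ and $N_2=\mu_3^r$ of $G(6,1,r)$ are incomparable and meet trivially. For $M=V$, the product in Theorem~\ref{thm:main} is $\prod_{i=1}^r(qt_1t_2+t_1+2t_2+6i-4)$.
\end{example}

\begin{example}
In $G(2,1,2)$, the subgroups $N_1=\mu_2^2$ and $N_2=G(2,2,2)$ meet in $\{\pm1\}$. The sum in (b) is
\[
t_1t_2\bigl(t_1t_2\,q^2+2(t_1+t_2)q+t_1t_2+2\bigr),
\]
and the discriminant $4(t_1^2+t_2^2-t_1^2t_2^2)$ of the last factor is not a square. Checking pairs in (a) is not enough. The three reflection subgroups of index two in $G(4,2,2)$ meet pairwise in reflection groups, but their common intersection is $\{\pm1\}$.
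\end{example}

We turn to the converse of Theorem~\ref{thm:AW}. Call a $G$-module $M$, of any dimension, \emph{factorizing} if there are $a_i,b_i\in\CC$ with
\begin{equation}\label{eq:factorizing}
\sum_{g\in G}q^{\fix_V g}\,w^{\cod_M g}=\prod_{i=1}^r(q+a_i+b_iw).
\end{equation}
With $w=1/t$, this is the notion introduced in~\cite[Section 5]{AW1}, without the restrictions made there on the dimension and the coefficients. Call $M$ \emph{standard} if, up to trivial summands, it is obtained from some $V/N$ by applying a Galois twist to each irreducible summand, where $N$ is a normal reflection subgroup. Standard modules are factorizing by Theorem~\ref{thm:AW}.

There are others. For even $p$, the non-diagonal reflections of $G(m,p,2)$ form two conjugacy classes. Let $\chi$ be a linear character equal to $-1$ on one class and to $1$ on the other, and let $\kappa$ be the order of its restriction to $\{\mathrm{diag}(\zeta,1):\zeta\in\mu_{m/p}\}$. Call $\chi$ \emph{exceptional} if
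\[
p=4\text{ and }\kappa\geq3\text{ is odd},\qquad\text{or}\qquad p=6\text{ and }\kappa=4.
\]
Such characters exist whenever $\kappa$ divides $m/p$.

\begin{restatable}{theorem}{classthm}\label{thm:class}
If $G$ is irreducible, then a $G$-module is factorizing if and only if it is standard or, up to trivial summands, an exceptional character. No exceptional character is standard. If $G$ is arbitrary, then every factorizing module without a nontrivial one-dimensional summand is standard.
\end{restatable}

\begin{example}
For an exceptional character of $G(24,6,2)$, the sum~\eqref{eq:factorizing} is $(q+7)(q+5+18w)$. The kernel has order $48$, but its reflections generate a group of order $24$.
\end{example}

Finally, let $N$ be any normal subgroup of $G$. The fixed locus of $g$ on the variety $V/N$ is the image of $\bigcup_{n\in N}\ker(1-ng)$, so its dimension is $\fix_{V/N}g=\max_{n\in N}\fix_V(ng)$. The reflection hypothesis in Theorem~\ref{thm:AW} is necessary, with one family of exceptions.

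\begin{restatable}{theorem}{normalthm}\label{thm:normal}
Let $G$ be irreducible and let $N$ be a normal subgroup. Then $\sum_{g\in G}q^{\fix_V g}t^{\fix_{V/N}g}$ has the form $\prod_{i=1}^r(qt+a_it+b_i)$ with real $a_i,b_i$ if and only if $N$ is generated by reflections or is the kernel of an exceptional character of $G(m,6,2)$.
\end{restatable}

The idea of specializing a Poincar\'e series one coset at a time is taken from~\cite{AW1,AW2}, which build on~\cite{BBR,BLM}. To iterate it we work with all dominated modules, a class that is preserved on passing to a quotient. Families that are not chains require in addition a deformation of the grading (Section~\ref{sec:cosetII}). The proof of Theorem~\ref{thm:main} is case-free. Theorems~\ref{thm:class} and~\ref{thm:normal} use the Shephard--Todd classification.

\section{Quotients and Intersections}\label{sec:quot}

Write $S=S(V^*)$. Suppose that $G$ preserves a decomposition $V=V'\oplus V''$. Each reflection is then trivial on one of the summands. So $G=G'\times G''$, every reflection subgroup has the form $N=N'\times N''$, and $V/N=V'/N'\oplus V''/N''$. Moreover, a subgroup of the form $N'\times N''$ is generated by reflections exactly when both factors are. We use these facts without comment.

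\begin{theorem}[{\cite{BBR}; \cite[Theorem 1.2]{AW1}}]\label{thm:quot}
Let $T$ be a normal reflection subgroup of $G$. Then $S^T=S(E^*)$ for a graded $G$-stable subspace $E^*\subset S$, and $H=G/T$ acts faithfully as a reflection group on $E=V/T$.
\end{theorem}

Let $E_d$ be dual to the part of $E^*$ of degree $d$. Then
\begin{equation}\label{eq:Hd}
E=\bigoplus_dE_d,\qquad H=\prod_dH_d,\qquad |T|=\prod_dd^{\dim E_d},
\end{equation}
where $H_d$ is a reflection group on $E_d$. The $G$-module $E^*\simeq S^T_+/(S^T_+)^2$ depends only on the ring of invariants. If $N\supseteq T$ is a normal reflection subgroup, then $S(E^*)^{N/T}=S^N$ is a polynomial ring. Hence $N/T$ is a reflection group and $E/(N/T)\simeq V/N$ as $G$-modules.

\begin{proposition}[{\cite[Theorem 3.3]{BLM}}]\label{prop:BLM}
For every coset $h\in G/T$,
\[
\sum_{g\in h}q^{\fix_V g}=\prod_d(q+d-1)^{\fix_{E_d}h}\,d^{\cod_{E_d}h}.
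\]
\end{proposition}

Comparing degrees in $q$ gives
\begin{equation}\label{eq:min}
\cod_Eh=\min_{g\in h}\cod_Vg.
\end{equation}
In particular, the reflections of $H$ are exactly the images of the reflections of $G$ outside $T$.

Call a family of normal reflection subgroups \emph{compatible} if it satisfies condition (a) of Theorem~\ref{thm:main}. The next lemma provides the subgroup by which we divide in our induction.

\begin{lemma}\label{lem:dichotomy}
Let $G\neq1$ act irreducibly on a space $V$ of dimension $n$, and let $N_1,\dots,N_k$ be compatible. There is a normal reflection subgroup $T\neq1$ such that one of the following holds.
\begin{enumerate}[\upshape(I)]
\item Each $N_j$ contains $T$ or is trivial.
\item In some basis $T=\mu_d^n$, and each $N_j$ contains $T$ or equals $\mu_{m_j}^n$ for a divisor $m_j$ of $d$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\mathcal L=\{N_J:J\subseteq[k]\}$, and let $A$ be a minimal nontrivial member of $\mathcal L$. If every nontrivial member contains $A$, then (I) holds with $T=A$.

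Otherwise $A\cap B=1$ for some nontrivial $B\in\mathcal L$, so that $A$ and $B$ commute. The root lines $\operatorname{im}(1-s)$ of the reflections $s\in A$ are permuted by $G$, so they span $V$. Each of them is $B$-stable. Hence $B$ is diagonal in some basis. The root lines of $B$ are coordinate lines, and they too are permuted by $G$ and span $V$. So $G$ permutes the coordinate lines, and it does so transitively because it is irreducible. It follows that every diagonal member of $\mathcal L$ has the form $\mu_m^n$. Let $T=\mu_d^n$ be the product of these members.

Suppose that $N\in\mathcal L$ is not diagonal, and choose $g\in N$ moving the $i$th coordinate line. Let $\mu_m^n\in\mathcal L$, and let $s$ multiply the $i$th coordinate by a primitive $m$th root of unity. The commutator of $g$ and $s$ lies in $N\cap\mu_m^n$ and has a primitive $m$th root of unity as an entry. Since $N\cap\mu_m^n\in\mathcal L$ has the form $\mu_{m'}^n$, we get $m'=m$. Therefore $N\supseteq T$, and (II) holds.
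\end{proof}

\section{Poincar\'e Series and Factorizations}\label{sec:series}

This section is devoted to the main theorem.

\mainthm*

Sections~\ref{sec:cosetI} and~\ref{sec:cosetII} compute sums over a coset in the two cases of Lemma~\ref{lem:dichotomy}. Section~\ref{sec:split} combines them by induction, and Section~\ref{sec:rigid} prepares the implication (b)$\Rightarrow$(a). We rely on the following result.

\begin{theorem}[{\cite[Theorem 3.1]{OS}; see \cite[Theorems 2.8, 2.10 and Lemma 2.11]{BLM}}]\label{thm:OS}
Let $T$ be a reflection group, and let $M$ be a $T$-module on which each reflection acts as a reflection or trivially. Put $U^*=(\harm_T\otimes M^*)^T$. Then $\dim U=\dim M$, and multiplication gives an isomorphism
\[
S^T\otimes{\textstyle\bigwedge}U^*\simeq(S\otimes{\textstyle\bigwedge}M^*)^T.
\]
\end{theorem}

For a dominated $G$-module with a decomposition $M=\bigoplus_bM_b$ into submodules, define
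\[
W_M\bigl(g;(q_b)\bigr)=\omega_M(g)\prod_bq_b^{\fix_{M_b}g}.
\]

\subsection{Coset Sums I}\label{sec:cosetI}
Fix a $G$-stable decomposition $V=V'\oplus V''$ and a normal reflection subgroup $T$ acting trivially on $V''$. Put $H=G/T$ and $E=V/T=E'\oplus V''$, where $E'=V'/T=\bigoplus_dE'_d$. Let
\[
D(h)=\prod_dd^{\cod_{E'_d}h}.
\]
Theorem~\ref{thm:OS} applies to $T$ and $M$, because $M$ is dominated. The space $\harm_T\subset S(V'^*)$ is $G$-stable, so the isomorphism there is one of $H$-modules. Let $U_{b,e}$ be dual to the part of $(\harm_T\otimes M_b^*)^T$ of degree $e$, so that $U=\bigoplus U_{b,e}$.

\begin{proposition}\label{prop:cosetI}
The module $U$ is dominated for the reflection group $H\subset\GL(E)$. For every $h\in H$,
\[
\sum_{g\in h}W_M\bigl(g;(q_b)\bigr)\,z^{\cod_{V'}g-\cod_{E'}g}=W_U\bigl(h;(q_b+ez)_{b,e}\bigr)\,D(h).
\]
\end{proposition}

\begin{proof}
We may take $z$ and the $q_b$ to be positive reals. For $0<x<1$, consider the operator on $S\otimes\bigwedge M^*$ that acts on $S^i(V'^*)\otimes S^j(V''^*)\otimes\bigotimes_b\bigwedge^{p_b}M_b^*$ by the scalar $x^{zi+j}\prod_b(-x^{q_b})^{p_b}$. Compose it with $h^{-1}$ and take the trace on the $T$-invariants, first by averaging and then by Theorem~\ref{thm:OS}. This gives
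\begin{multline}\label{eq:trace}
\frac1{|T|}\sum_{g\in h}\frac{\prod_b\det(1-x^{q_b}g|_{M_b})}{\det(1-x^zg|_{V'})\det(1-xg|_{V''})}\\
=\frac{\prod_{b,e}\det(1-x^{q_b+ez}h|_{U_{b,e}})}{\prod_d\det(1-x^{dz}h|_{E'_d})\cdot\det(1-xh|_{V''})}.
\end{multline}
Let $x\to1$, and use $(1-x^a)/(1-x)\to a$. As $M$ is dominated, the term indexed by $g$ tends to $W_M(g;(q_b))z^{-\fix_{V'}g}$. The right side is asymptotic to a nonzero multiple of $(1-x)^{\fix_Uh-\fix_Eh}$. Since its limit is finite, $\fix_Uh\geq\fix_Eh$; this comparison of pole orders is the argument of~\cite[Proposition 3.2]{BLM}. So $U$ is dominated, and the right side tends to
\[
W_U\bigl(h;(q_b+ez)\bigr)\prod_d(dz)^{-\fix_{E'_d}h}.
\]
Now multiply by $|T|\,z^{\fix_{E'}h}$ and use $|T|=\prod_dd^{\dim E'_d}$.
\end{proof}

Taking $V'=V$, $z=1$ and $G=T=N$ gives, for any reflection subgroup $N$, the Orlik--Solomon identity
\begin{equation}\label{eq:OSM}
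\sum_{g\in N}\omega_M(g)\,q^{\fix_Vg}=\prod_{i=1}^r\bigl(q+e_i^N(M)\bigr).
\end{equation}

\subsection{Coset Sums II}\label{sec:cosetII}
Suppose in addition that $T=\mu_d^n$, with $d\geq2$, in coordinates $X_1,\dots,X_n$ on $V'$. Then $G$ acts on $V'$ by monomial matrices. For each cycle $C$ of the permutation underlying $g$, let $\zeta_C$ be the product of the nonzero entries of $g$ along $C$.

Let $\varphi:\CC^\times\to\CC$ be any function equal to $1$ outside $\mu_d\setminus\{1\}$. Define a ``degree'' $\delta(a)\in\CC$ for integers $a\geq0$ by
\[
\delta(a)=\sum_{\zeta\in\mu_d\setminus\{1\}}\varphi(\zeta)\frac{1-\zeta^{-a}}{1-\zeta}\quad(0\leq a<d),\qquad\delta(a+d)=\delta(a)+d.
\]
Then $\delta(0)=0$, and orthogonality of characters gives
\begin{equation}\label{eq:fourier}
\sum_{a=0}^{d-1}\delta(a)\zeta^a=-\frac{d\,\varphi(\zeta)}{1-\zeta}\qquad(\zeta\in\mu_d\setminus\{1\}).
\end{equation}

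The space $\harm_T$ is spanned by the monomials with all exponents less than $d$. Let $\harm_\lambda$ be the span of those whose multiset of exponents is $\lambda$; it is $G$-stable. Let $U_{b,\lambda}$ be dual to $(\harm_\lambda\otimes M_b^*)^T$, so that $U=\bigoplus U_{b,\lambda}$. Put $\ell_\lambda=\sum_{a\in\lambda}\delta(a)$, a linear form in the values of $\varphi$.

\begin{proposition}\label{prop:cosetII}
For every $h\in H$,
\[
\sum_{g\in h}W_M\bigl(g;(q_b)\bigr)\prod_C\varphi(\zeta_C)=W_U\bigl(h;(q_b+\ell_\lambda)_{b,\lambda}\bigr)\,D(h).
\]
\end{proposition}

\begin{proof}
We repeat the computation~\eqref{eq:trace} with $z=1$, but we now give the monomial $X_1^{a_1}\cdots X_n^{a_n}$ the degree $\sum_i\delta(a_i)$. The resulting operator still commutes with $G$. Its traces converge because $\delta(a)-a$ is bounded.

We start with the right side. Choose a basis $y_1,\dots,y_r$ of $M^*$ consisting of $T$-eigenvectors, each lying in some $M_b^*$. For each $j$ there is a unique monomial $P_j\in\harm_T$ such that $u_j=P_j\otimes y_j$ is $T$-invariant, and the $u_j$ form a basis of $U^*$. The variable $X_i$ divides $P_j$ exactly when the $i$th factor of $T$ moves $y_j$. Since $M$ is dominated, this happens for at most one $j$. So the $P_j$ involve disjoint sets of variables.

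Consequently, if $P$ is a monomial in $S^T$, the new degree of $P\,u_{j_1}\wedge\dots\wedge u_{j_p}$ is the ordinary degree of $P$ plus the sum of the new degrees of $P_{j_1},\dots,P_{j_p}$. The right side of~\eqref{eq:trace} therefore becomes
\[
\frac{\prod_{b,\lambda}\det(1-x^{q_b+\ell_\lambda}h|_{U_{b,\lambda}})}{\det(1-x^dh|_{E'})\det(1-xh|_{V''})}.
\]
As $U$ is dominated, this tends to $W_U(h;(q_b+\ell_\lambda))\,d^{-\fix_{E'}h}$ when $x\to1$.

On the left side, only monomials whose exponents are constant on the cycles of $g$ contribute to the trace on $S(V'^*)$. A cycle $C$ of length $l$ with $\zeta_C=\zeta$ contributed $(1-\zeta x^l)^{-1}$ before, and it now contributes $\sum_{a\geq0}\zeta^ax^{l\delta(a)}$. The ratio of the new contribution to the old is
\[
\frac{1-\zeta x^l}{1-\zeta^dx^{ld}}\sum_{a=0}^{d-1}\zeta^ax^{l\delta(a)}.
\]
If $\zeta=1$ or $\zeta^d\neq1$, the ratio tends to $1$. Otherwise, by l'H\^opital's rule and~\eqref{eq:fourier}, it tends to $-\frac{1-\zeta}d\sum_{a=0}^{d-1}\delta(a)\zeta^a=\varphi(\zeta)$. So the term indexed by $g$ tends to $W_M(g;(q_b))\prod_C\varphi(\zeta_C)$. Multiply by $|T|=d^n$.
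\end{proof}

\subsection{Splitting}\label{sec:split}

\begin{proposition}\label{prop:split}
Let $N_1,\dots,N_k$ be compatible and let $M=\bigoplus_bM_b$ be dominated. There are indices $b_1,\dots,b_r$ and polynomials $f_i\in\CC[z_1,\dots,z_k]$ such that
\[
\sum_{g\in G}W_M\bigl(g;(q_b)\bigr)\prod_{j=1}^kz_j^{\cod_{V/N_j}g}=\prod_{i=1}^r\bigl(q_{b_i}+f_i(\bz)\bigr).
\]
\end{proposition}

\begin{proof}
We use induction on $|G|$. For $G=1$ the sum is $\prod_bq_b^{\dim M_b}$. Otherwise write $V=V'\oplus V''$ with $V'$ irreducible and nontrivial, and write $G=G'\times G''$ and $N_j=N_j'\times N_j''$ accordingly. The $N'_j$ are compatible in $G'$. Let $T\subseteq G'$ be given by Lemma~\ref{lem:dichotomy}, and keep the notation of Section~\ref{sec:cosetI}.

Put $\bar N_j=N_jT/T$ and $I=\{j:N'_j\not\supseteq T\}$. For $j\notin I$ we have $\cod_{V/N_j}g=\cod_{E/\bar N_j}g$. For $j\in I$ we have $N_jT=T\times N_j''$, and so
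\[
\cod_{V/N_j}g=\cod_{E/\bar N_j}g+\bigl(\cod_{V'/N'_j}g-\cod_{E'}g\bigr).
\]
The first summand is constant on cosets of $T$. The second summands together contribute the factor
\[
\pi(g)=\prod_{j\in I}z_j^{\cod_{V'/N'_j}g-\cod_{E'}g}.
\]

In case (I), $\pi(g)=z^{\cod_{V'}g-\cod_{E'}g}$ with $z=\prod_{j\in I}z_j$, and Proposition~\ref{prop:cosetI} applies. In case (II), the space $V'/\mu_m^n$ has coordinates $X_i^m$, so the fixed space of $g$ on it has dimension $\#\{C:\zeta_C^m=1\}$. Hence $\pi(g)=\prod_C\varphi(\zeta_C)$, where
\[
\varphi(\zeta)=\prod_{j\in I,\ \zeta^{m_j}\neq1}z_j\qquad(\zeta\in\mu_d),
\]
and Proposition~\ref{prop:cosetII} applies. In either case, summing over each coset turns our sum into
\begin{equation}\label{eq:pushed}
\sum_{h\in H}W_U\bigl(h;(q_{b(c)}+\ell_c(\bz))_c\bigr)\prod_jz_j^{\cod_{E/\bar N_j}h}\prod_dd^{\cod_{E'_d}h},
\end{equation}
for a decomposition $U=\bigoplus_cU_c$, indices $b(c)$, and polynomials $\ell_c$.

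Let $K_d$ be the kernel of $H$ on $E'_d$. It is a normal reflection subgroup, and $\cod_{E'_d}=\cod_{E/K_d}$. We claim that the $\bar N_j$ and the $K_d$ together form a compatible family in $H$. Indeed, $\bigcap_{j\in J}N_jT$ equals $T\times N''_J$ if $J$ meets $I$, and equals $N_J$ otherwise. So every intersection of the $\bar N_j$ is a reflection group. Such a group is a direct product along the decomposition $E=\bigoplus_dE'_d\oplus V''$, and intersecting it with $K_d$ only deletes one factor. This proves the claim.

Since $U$ is dominated and $|H|<|G|$, the induction hypothesis applies to this family. Specializing the variable of $U_c$ to $q_{b(c)}+\ell_c(\bz)$ and the variable of $K_d$ to $d$ factors~\eqref{eq:pushed} as required.
\end{proof}

\subsection{Rigidity}\label{sec:rigid}
For a function $c:G\to\mathbb Z_{\geq0}$, write $F_c(q,w)=\sum_{g\in G}q^{\fix_Vg}w^{c(g)}$. Given a normal reflection subgroup $T$, use the notation~\eqref{eq:Hd}. Call $c$ \emph{additive modulo $T$} if there are functions $c_d:H_d\to\mathbb Z_{\geq0}$, with $c_d(1)=0$, such that $c(g)=\sum_dc_d(h_d)$ whenever $gT=(h_d)_d$.

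\begin{proposition}\label{prop:rigid}
Let $c$ be additive modulo $T$ and nonzero on every reflection outside $T$. If $F_c=\prod_{i=1}^r(q+a_i+b_iw)$ with real $a_i,b_i$, then $c=\cod_{V/T}$.
\end{proposition}

\begin{proof}
Put $F_d(q,w)=\sum_{h\in H_d}q^{\fix_{E_d}h}w^{c_d(h)}$, which is monic in $q$. By Proposition~\ref{prop:BLM},
\[
F_c(q,w)=\prod_dd^{\dim E_d}\,F_d\Bigl(\frac{q+d-1}d,\,w\Bigr).
\]
By unique factorization, each $F_d$ is a product of real factors $q+\alpha_i+\beta_iw$.

The polynomial $F_d(q,0)=\prod_i(q+\alpha_i)$ has nonnegative coefficients, so it has no positive root, and all $\alpha_i\geq0$. The sum $\sum_i\alpha_i$ counts the reflections of $H_d$ on which $c_d$ vanishes. By~\eqref{eq:min} and the hypothesis on $c$, there are none. So every $\alpha_i$ is zero, and $F_d$ is homogeneous of degree $\dim E_d$. This says that $c_d=\cod_{E_d}$.
\end{proof}

For modules, the coefficients are automatically real.

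\begin{lemma}\label{lem:real}
Let $M$ satisfy~\eqref{eq:factorizing}. Then $\cod_M\leq\cod_V$, so the image of $G$ in $\GL(M)$ is a reflection group. Its degrees $\bar d_1,\dots,\bar d_r$ (with degrees equal to $1$ added or removed as needed) and the degrees $d_i$ of $G$ can be indexed so that
\[
a_i=d_i/\bar d_i-1,\qquad b_i=d_i(1-1/\bar d_i).
\]
\end{lemma}

\begin{proof}
The product in~\eqref{eq:factorizing} has total degree $r$, which gives the inequality. Setting $w=1$ and using~\eqref{eq:ST} gives $1+a_i+b_i=d_i$. Setting $q=1$ and using~\eqref{eq:ST} for the image of $G$ shows that $\prod_i(1+a_i+b_iw)$ is a nonzero multiple of $\prod_i(1+(\bar d_i-1)w)$. Thus $b_i=(1+a_i)(\bar d_i-1)$, and the formulas follow.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}}
For a dominated module $M$, put
\[
\Phi_M(q,\bz)=\sum_{g\in G}\omega_M(g)\,q^{\fix_Vg}\prod_jz_j^{\cod_{V/N_j}g}.
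\]
The left side of the formula in the theorem is $(t_1\cdots t_k)^r\,\Phi_M(q,t_1^{-1},\dots,t_k^{-1})$. By~\eqref{eq:min}, $\Phi_M$ has total degree at most $r$ in each pair of variables $(q,z_j)$. So whenever
\begin{equation}\label{eq:Phi}
\Phi_M=\prod_{i=1}^r\bigl(q+f_i(\bz)\bigr)
\end{equation}
with polynomials $f_i$, each $f_i$ has degree at most one in each $z_j$. Note also that setting $z_j=0$ restricts the sum to $g\in N_j$.

\begin{proof}[Proof of the formula, and of {\upshape(a)$\Rightarrow$(b)}]
Assume (a). Since $\fix_M=\fix_V$ wherever $\omega_M\neq0$, Proposition~\ref{prop:split} with a single summand gives~\eqref{eq:Phi}. Let $\bz^J$ be the point with $z_j=0$ for $j\in J$ and $z_j=1$ otherwise. By~\eqref{eq:OSM}, the numbers $f_i(\bz^J)$ are the $M$-exponents of $N_J$ in some order.

This order depends only on the subgroup $N_J$. Indeed, suppose that $N_J\subseteq N_{j'}$. Once $z_j=0$ for all $j\in J$, the product~\eqref{eq:Phi} is independent of $z_{j'}$, and hence so is each factor. Thus $f_i(\bz^J)$ is unchanged when we enlarge $J$ to $\{j':N_J\subseteq N_{j'}\}$.

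Put $e_i^{N_J}(M)=f_i(\bz^J)$. Interpolation gives
\[
f_i(\bz)=\sum_{J\subseteq[k]}e_i^{N_J}(M)\prod_{j\in J}(1-z_j)\prod_{j\notin J}z_j,
\]
and substituting $z_j=1/t_j$ yields the formula. The case $M=V$ gives (b).
\end{proof}

\begin{proof}[Proof of {\upshape(b)$\Rightarrow$(a)}]
By (b), the polynomial $\Phi_V$, which is monic in $q$, splits over $\CC(\bz)$. By Gauss's lemma it has the form~\eqref{eq:Phi}. By induction on $|J|$, it suffices to show that if $N_J$ is a reflection group and $j\notin J$, then $N_J\cap N_j$ is a reflection group.

In~\eqref{eq:Phi}, set $z_j=w$ and give the other variables their values at $\bz^J$. This shows that $V/N_j$ is a factorizing module for the reflection group $N_J$. The coefficients are real by Lemma~\ref{lem:real}.

Let $T$ be generated by the reflections in $N_J\cap N_j$; it is normal in $G$. In the notation~\eqref{eq:Hd}, the reflection group $N_j/T$ is a product of subgroups $L_d\subseteq H_d$, and $V/N_j\simeq\bigoplus_dE_d/L_d$. Hence $\cod_{V/N_j}$ is additive modulo $T$, on $G$ and therefore on $N_J$. It is nonzero on the reflections of $N_J$ outside $T$, because these lie outside $N_j$. Proposition~\ref{prop:rigid}, applied to $N_J$, gives $\cod_{V/N_j}=\cod_{V/T}$ on $N_J$. Comparing zero sets, $N_J\cap N_j=T$.
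\end{proof}

\section{Classification of Factorizing Representations}\label{sec:class}

Let $G_L$ be the cyclic group fixing a reflecting hyperplane $L$ pointwise. For an orbit $O$ of hyperplanes, put $n_O=|O|\cdot|G_L|$, where $L\in O$. By a theorem of Stanley~\cite{Sta}, a linear character of $G$ is determined by, and may be prescribed freely on, one group $G_L$ from each orbit. We also need the following facts about irreducible groups, all read from the classification~\cite{ST,LT}.

\begin{enumerate}[(C1)]
\item In rank at least three there are at most two orbits, and $|G_L|$ is prime except possibly for the coordinate hyperplanes of $G(m,p,r)$. In rank two, $|G_L|$ is composite for at most one orbit.
\item For the primitive groups $G_4,\dots,G_{22}$, let $\gamma=|G/Z(G)|\in\{12,24,60\}$. Both degrees are at most $\gamma$. Every orbit has $n_O=\gamma$, except for one orbit in each of $G_{13}$ and $G_{15}$, which has $n_O=12$ and $|G_L|=2$. In these two groups $\gamma=24$ and all $|G_L|\leq3$.
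\item The group $G(m,p,2)$ has degrees $m$ and $2m/p$. If $p<m$, the coordinate lines form an orbit with $n_O=2m/p$. The $m$ non-diagonal reflections have order two. They form one class if $p$ is odd, and two classes of equal size if $p$ is even.
\end{enumerate}

We first show that the function $\cod_M$ detects standard modules.

\begin{lemma}\label{lem:standard}
If $\cod_M=\cod_{V/T}$ for a normal reflection subgroup $T$, then $M$ is standard.
\end{lemma}

\begin{proof}
The group $H=G/T$ acts faithfully on $M$ and on $V/T$, with the same reflections. Join two reflections $s,s'$ when they do not commute or when $\cod(ss')\leq1$. Reflections in different irreducible factors of a reflection group are not joined. Reflections that are not joined have orthogonal root lines for an invariant Hermitian form. So the connected components of this graph generate the irreducible factors of $H$, and these factors are the same for $M$ and for $V/T$.

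Now apply to each factor the theorem of Marin and Michel~\cite[Theorem 1.2]{MM}: a faithful irreducible representation of an irreducible reflection group, in which the reflections act as reflections, is a Galois twist of the reflection representation.
\end{proof}

Additivity is automatic for a function on $H$ that vanishes at $1$ if at most one $H_d$ is nontrivial. For irreducible groups, this can fail only in rank two.

\begin{lemma}\label{lem:twofactors}
Let $G$ be irreducible and let $T$ be a normal reflection subgroup such that at least two of the groups $H_d$ are nontrivial. Then $r=2$, and $H=H'\times H''$ is a product of two cyclic reflection groups of rank one. They are the images of groups $G_L$ from two different orbits, and one of them has prime order.
\end{lemma}

\begin{proof}
By~\eqref{eq:min}, the groups $G_L$ from one orbit all map into a single $H_d$. Hence there are at least two orbits with $G_L\not\subseteq T$. Also $T\neq1$, since $T$ has two distinct degrees.

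Suppose that $r\geq3$. By (C1), no $G_L$ is contained in $T$. So every reflection of $T$ lies in a group $G_L$ of composite order. By (C1) again, $G=G(m,p,r)$ and $T=\mu_d^r$. But this group has only one degree.

Therefore $r=2$ and both spaces $E_d$ are lines. A generator of either factor $H_d$ is a reflection, so it is the image of a reflection of $G$. The last assertion follows from (C1).
\end{proof}

\begin{proposition}\label{prop:characters}
Let $G$ be irreducible of rank two, and let $\chi$ be a linear character that is nontrivial on the groups $G_L$ of at least two orbits. Then $\chi$ is factorizing if and only if it is exceptional.
\end{proposition}

\begin{proof}
Let $\kappa_O$ be the order of $\chi$ on $G_L$ for $L\in O$, and let $\nu$ be the order of $\chi$, which is the least common multiple of the $\kappa_O$. We claim that $\chi$ is factorizing if and only if, for one of the degrees $d$ of $G$,
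\begin{equation}\label{eq:count}
\sum_On_O\Bigl(1-\frac1{\kappa_O}\Bigr)=d\Bigl(1-\frac1\nu\Bigr).
\end{equation}
The left side counts the reflections outside $\ker\chi$. If $\chi$ is factorizing, this number is $b_1+b_2$, and Lemma~\ref{lem:real} gives~\eqref{eq:count}. Conversely, assume~\eqref{eq:count} and let $d'$ be the other degree. Then $\ker\chi$ has $dd'/\nu$ elements, of which $d/\nu+d'-2$ are reflections. Hence $\sum_{g\in\ker\chi}q^{\fix_Vg}=(q+d/\nu-1)(q+d'-1)$. By~\eqref{eq:ST}, the sum~\eqref{eq:factorizing} equals
\[
(q+d'-1)\bigl(q+d/\nu-1+(d-d/\nu)w\bigr).
\]
This proves the claim. It remains to solve~\eqref{eq:count}.

Let $G$ be primitive, and use (C2). The right side of~\eqref{eq:count} is less than $\gamma$. If $\chi$ is nontrivial on two orbits with $n_O=\gamma$, the left side is at least $\gamma$. Otherwise $G$ is $G_{13}$ or $G_{15}$, and $\chi$ is nontrivial on the orbit with $n_O=12$ and on exactly one other. The left side is then $18$ with $\nu=2$, or $22$ with $\nu=6$. The right side is at most $12$ or $20$, respectively. So there are no solutions.

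Let $G=G(m,p,2)$, and use (C3). Let $\kappa$ be the order of $\chi$ on $\{\mathrm{diag}(\zeta,1):\zeta\in\mu_{m/p}\}$. Suppose first that $\chi=-1$ on all non-diagonal reflections. The left side of~\eqref{eq:count} is at least $m$, so $d>m$, which forces $p=1$ and $d=2m$. There are then only two orbits, so $\kappa\geq2$ and the left side is at least $2m$. This is impossible.

So $p$ is even, $\chi=-1$ on exactly one of the two classes, $\kappa\geq2$, and $\nu=\operatorname{lcm}(2,\kappa)$. Equation~\eqref{eq:count} reads
\[
\frac m2+\frac{2m}p\Bigl(1-\frac1\kappa\Bigr)=d\Bigl(1-\frac1\nu\Bigr).
\]
If $d=2m/p$, this gives $\frac m2=\frac{2m}p(\frac1\kappa-\frac1\nu)\leq\frac m{p\kappa}\leq\frac m4$, which is false. If $d=m$, it becomes
\[
\frac2p\Bigl(1-\frac1\kappa\Bigr)=\frac12-\frac1\nu.
\]
For odd $\kappa$ we have $\nu=2\kappa$, and this holds exactly when $p=4$. For even $\kappa$ we have $\nu=\kappa$, and it becomes $(p-4)(\kappa-2)=4$. As $p$ is even, the only solution is $p=6$, $\kappa=4$.
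\end{proof}

\classthm*

\begin{proof}
Standard modules are factorizing by Theorem~\ref{thm:AW}, and exceptional characters are factorizing by Proposition~\ref{prop:characters}.

Conversely, let $M$ be factorizing, and let $T$ be generated by the reflections in its kernel. By Lemma~\ref{lem:real} and~\eqref{eq:min}, $M$ is an $H$-module on which every reflection of $H$ acts as a reflection. If $\cod_M$ is additive modulo $T$, then $M$ is standard by Lemma~\ref{lem:real}, Proposition~\ref{prop:rigid} and Lemma~\ref{lem:standard}.

Suppose that $\cod_M$ is not additive. Then two of the groups $H_d$ act nontrivially on the same irreducible summand $\chi$ of $M$. Write $\chi=\bigotimes_dA_d$, with $A_d$ an irreducible $H_d$-module. A reflection of $H_d$ that acts nontrivially on $\chi$ has codimension at least $\prod_{d'\neq d}\dim A_{d'}$ there, so this product is $1$. As this holds for two values of $d$, the summand $\chi$ is one-dimensional. This proves the assertion about arbitrary $G$.

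If $G$ is irreducible, then Lemma~\ref{lem:twofactors} applies. Generators of $H'$ and $H''$ act on $M$ as reflections and on $\chi$ nontrivially, so they act trivially on a $G$-stable complement of $\chi$. Thus $M$ is $\chi$ up to trivial summands. Moreover $\chi$ is nontrivial on two orbits. By Proposition~\ref{prop:characters}, it is exceptional.

Finally, let $\chi$ be exceptional. If it were standard, then $\ker\chi$ would be a reflection group, and by~\eqref{eq:min} every nontrivial coset of $\ker\chi$ would contain a reflection. For $p=4$ the second property fails, because $\chi$ has order $2\kappa$ while its value on a reflection has order dividing $2$ or $\kappa$.

For $p=6$ the first property fails. To see this, let $\chi'$ be the linear character equal to $-1$ on the non-diagonal reflections where $\chi=-1$, and equal to $1$ on all other reflections. It is trivial on the reflections in $\ker\chi$. If these generated $\ker\chi$, then $\chi'$ would be a power of $\chi$ of order two, so $\chi'=\chi^2$. But $\chi^2$ is trivial on all non-diagonal reflections.
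\end{proof}

\begin{remark}
Reducible groups have further factorizing modules with one-dimensional summands, which we do not classify. For example, the character $(\zeta,\eta)\mapsto\zeta^6\eta$ of $\mu_{12}\times\mu_4$ gives the product $(q+3)(q+2+9w)$, although its kernel is not a reflection group.
\end{remark}

\section{Arbitrary Normal Subgroups}\label{sec:normal}

By~\eqref{eq:min}, the definition $\fix_{V/N}g=\max_{n\in N}\fix_V(ng)$ agrees with the linear one when $N$ is a reflection group.

\normalthm*

\begin{proof}
Put $c(g)=\min_{n\in N}\cod_V(ng)$. This function is constant on cosets of $N$ and vanishes exactly on $N$. The condition in the theorem says that $F_c=\prod_i(q+a_i+b_iw)$ with real $a_i,b_i$.

If $N$ is a reflection group, this holds by Theorem~\ref{thm:AW}. If $N=\ker\chi$ for an exceptional character $\chi$ of $G(m,6,2)$, then every nontrivial coset of $N$ contains a diagonal reflection. So $c=\cod_\chi$, and Proposition~\ref{prop:characters} and Lemma~\ref{lem:real} give the factorization.

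Conversely, suppose that $F_c$ factors. Let $T$ be generated by the reflections in $N$, and assume that $T\neq N$. Then $c\neq\cod_{V/T}$, so $c$ is not additive modulo $T$, by Proposition~\ref{prop:rigid}. Hence Lemma~\ref{lem:twofactors} applies, and $H=H'\times H''$ with, say, $|H''|$ prime.

The nontrivial group $K=N/T$ contains no reflection, by~\eqref{eq:min}. So $K\cap H'=1$, and $K$ projects isomorphically onto $H''$. Thus $H=H'\times K$. It follows that $G/N\simeq H'$ is cyclic and that every nontrivial coset of $N$ contains a reflection. Therefore $c=\cod_\chi$ for a linear character $\chi$ with kernel $N$.

This character is factorizing. It is not standard, because $N$ is not a reflection group. By Theorem~\ref{thm:class} it is exceptional. For $p=4$ we saw that some nontrivial coset of $\ker\chi$ contains no reflection, so $p=6$.
\end{proof}

\end{document}
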